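# The optimal interior regularity of the $p$-Bergman kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang showed that the $p$-Bergman kernel $K_p$ need not be real-analytic when $p>4$ is an even integer. We show that it need not be $C^2$ for any $p\ne2$, so the $C^{1,1}$ theorem of Chen and Xiong is sharp. For $0<p<1$ the kernel need not be differentiable, and minimizers need not be unique. In the positive direction, $K_p$ is twice differentiable at every point when $p>1$, and it is $C^2$ on hyperconvex domains when $1<p<2$.

## 1. Introduction

For a bounded domain $\Omega\subset\mathbb C^n$ and $0<p<\infty$, let $A^p(\Omega)=\mathcal O(\Omega)\cap L^p(\Omega)$ and
$$K_p(z)=\sup\{|f(z)|^p: f\in A^p(\Omega),\ \|f\|_p\le1\}.$$
A *minimizer at $z$* is a function of least norm among the $f\in A^p(\Omega)$ with $f(z)=1$. For $p\ge1$ it is unique, and we denote it by $m_z$. The off-diagonal kernel is $K_p(\zeta,z)=K_p(z)m_z(\zeta)$.

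**Previous results.**

* Chen and Zhang [CZ, Theorem 1.1] considered bounded complete Reinhardt domains whose Bergman kernel has a zero. They proved that $K_p$ is not real-analytic for all large even integers $p$, and for all even $p>4$ if there is a simple zero.
* Chen and Xiong [CX2] proved that $K_p\in C^{1,1}_{\rm loc}$ for $p\ge1$, and that $z\mapsto m_z$ is locally Lipschitz for $p>1$. This improved the Hölder estimates in [CZ, CX1, L]. For $p=1$ they obtained a Lipschitz estimate away from the zeros of $m_z$.
* The optimal regularity of $K_p$ is asked for in [CX1] and [CX2, Problem 1].
* Uniqueness of minimizers for $0<p<1$ was left open in [CZ], and is still listed as open in [CY].

Our main theorem replaces "not real-analytic" by "not $C^2$", and covers every exponent other than $2$. For $0<\eta<1$ let
$$\Omega_\eta=\{(\zeta,w)\in\mathbb C^2:\ |\zeta|<1,\ |w|<1,\ |\zeta w|<\eta\}.$$
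This is a pseudoconvex complete Reinhardt domain.

**Theorem A.**

1. For each $p>2$ there is a bounded hyperconvex domain in $\mathbb C^2$ on which $K_p$ is not $C^2$.
2. For each $1\le p<2$ there is a bounded domain in $\mathbb C^2$ on which $K_p$ is not $C^2$.
3. For each $0<p<1$ and all sufficiently small $\eta$, there is a point of $\Omega_\eta$ at which $K_p$ is not differentiable and the minimizer is not unique.

We also improve the known positive results. The space $\mathcal O(\Omega)$ carries the topology of locally uniform convergence.

**Theorem B.** Let $\Omega\subset\mathbb C^n$ be a bounded domain.

1. For $1<p<\infty$, the map $z\mapsto m_z\in\mathcal O(\Omega)$ is real-differentiable at every point, and $K_p$ is twice differentiable at every point.
2. If $1<p<2$ and $\Omega$ is hyperconvex, then $z\mapsto m_z$ is $C^1$ and $K_p$ is $C^2$.
3. For $p=1$, the map $z\mapsto m_z$ is locally Lipschitz.

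Taking products with polydiscs and using the product rule of [CZ], we obtain the following.

**Corollary.** Let $n\ge2$. The kernel $K_p$ is $C^2$ on every bounded domain in $\mathbb C^n$ if and only if $p=2$. For $p>1$, it is $C^2$ on every bounded hyperconvex domain in $\mathbb C^n$ if and only if $p\le2$.

Finally, we remove the arithmetic restriction on $p$ in the original setting of Chen and Zhang.

**Theorem C.**

1. Let $\Omega$ be a bounded complete Reinhardt domain whose Bergman kernel has a zero. Then $K_p$ is not real-analytic for any sufficiently large real $p$.
2. There is $\eta_0>0$ such that, for $\eta<\eta_0$ and $1\le p<\infty$, the kernel $K_p$ of $\Omega_\eta$ is real-analytic only when $p=2$.

We do not decide whether $K_1$ is $C^2$ on hyperconvex domains, or whether Theorem A has planar analogues.

## 2. Preliminaries

Write $\langle a,b\rangle=\operatorname{Re}(\bar ab)$ and $J(a)=|a|^{p-2}a$, with $J(0)=0$. Let $q$ be the exponent conjugate to $p$, and let $\Delta(a,\rho)$ denote a disc.

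We use the following facts from [CZ, §2]. Minimizers exist and $K_p$ is locally Lipschitz for all $p>0$. For $p\ge1$, the map $z\mapsto m_z$ is continuous and
$$f(z)=K_p(z)\int_\Omega\overline{J(m_z)}\,f,\qquad f\in A^p(\Omega).\tag{2.1}$$

If $u\in\mathcal O(\Omega)\setminus\{0\}$ and $L\subset\Omega$ is compact, there is a compact set $L'\subset\{u\ne0\}$ such that
$$\sup_L|f|\le\sup_{L'}|f|,\qquad f\in\mathcal O(\Omega).\tag{2.2}$$
Indeed, each point is the centre of a small affine disc whose boundary misses $\{u=0\}$. Apply the maximum principle to this disc and its small translates.

For a Laurent series $f=\sum c_k\zeta^k$ and $p\ge1$ we have
$$|c_k|^p\rho^{kp}\le\frac1{2\pi}\int_0^{2\pi}|f(\rho e^{i\theta})|^p\,d\theta.\tag{2.3}$$

Our examples are Hartogs domains. Given a bounded domain $D\subset\mathbb C$ and a bounded lower semicontinuous function $\omega>0$ on $D$, put
$$\Omega(D,\omega)=\{(\zeta,w):\zeta\in D,\ |w|^2<\omega(\zeta)\}.$$
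Let $\kappa_p(x)$ and $\mu_x$ be the kernel and minimizer for $\|f\|^p=\int_D|f|^p\omega$. The submean inequality in $w$ gives
$$K_p(x,0)=\kappa_p(x)/\pi.$$
It also shows that a weighted minimizer, regarded as independent of $w$, is a minimizer at $(x,0)$.

## 3. Proof of Theorem B

### 3.1. Differentiability

Let $p>1$, and put $u_z=K_p(z)^{q-1}m_z$. By (2.1),
$$\int_\Omega\langle J(u_z),f\rangle=\operatorname{Re}f(z),\qquad f\in A^p(\Omega).\tag{3.1}$$
Thus $u_z$ maximizes the concave functional $\operatorname{Re}f(z)-\|f\|_p^p/p$, and the maximum is $F(z)=K_p(z)^{q-1}/q$. Consequently
$$\operatorname{Re}\big(u_z(z')-u_z(z)\big)\le F(z')-F(z)\le\operatorname{Re}\big(u_{z'}(z')-u_{z'}(z)\big).$$
Hence $F$ is $C^1$, with
$$dF_z(v)=\operatorname{Re}(\partial_vu_z)(z).\tag{3.2}$$
Here $\partial_v$ is the directional derivative of the holomorphic function $u_z$.

For $a\ne0$, the real derivative $DJ(a)$ is symmetric, with eigenvalues $|a|^{p-2}$ and $(p-1)|a|^{p-2}$. Set
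$$\Lambda(a,b)=\int_0^1DJ(a+t(b-a))\,dt.$$
Then $J(b)-J(a)=\Lambda(a,b)(b-a)$. Since $p>1$, both eigenvalues of $\Lambda(a,b)$ are comparable to $(|a|+|b|)^{p-2}$.

Fix $z$, and write $u=u_z$ and $\Lambda=DJ(u)$. Let $H_z$ be the closure of $A^p(\Omega)\cap L^2(|u|^{p-2})$ in $L^2(|u|^{p-2})$. By (2.2), it consists of holomorphic functions, and norm convergence in it implies locally uniform convergence. If $p\le2$, Hölder's inequality gives
$$H_z=\mathcal O(\Omega)\cap L^2(|u|^{p-2})\subset A^p(\Omega).$$
The form $Q_z(f,g)=\int\langle\Lambda f,g\rangle$ is an equivalent real inner product on $H_z$. So there is a unique $h_{z,v}\in H_z$ with
$$Q_z(h_{z,v},f)=\operatorname{Re}\partial_vf(z),\qquad f\in H_z,\tag{3.3}$$
and it is real-linear in $v$.

We claim that $h_{z,v}$ is the derivative of $z\mapsto u_z$. Let $z_j=z+t_jv_j$, where $t_j\downarrow0$ and $v_j\to v$. Put
$$u_j=u_{z_j},\qquad h_j=(u_j-u)/t_j,\qquad\Lambda_j=\Lambda(u,u_j).$$
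Subtracting two instances of (3.1) gives
$$\int\langle\Lambda_jh_j,f\rangle=\operatorname{Re}\frac{f(z_j)-f(z)}{t_j},\qquad f\in A^p(\Omega).\tag{3.4}$$
As in [L, CX2], take $f=h_j$. We have $\Lambda_j\to\Lambda$ locally uniformly on $\{u\ne0\}$. For each compact neighbourhood $L$ of $z$, (2.2) and Cauchy's estimates therefore give, for large $j$,
$$c_L\sup_L|h_j|^2\le\int\langle\Lambda_jh_j,h_j\rangle\le C_L\sup_L|h_j|.$$
Thus every subsequence has a further subsequence along which $h_j\to h$ locally uniformly and $\Lambda_j^{1/2}h_j\rightharpoonup\Lambda^{1/2}h$ weakly in $L^2$.

The limit $h$ belongs to $H_z$. For $p\le2$ this follows from the description of $H_z$ above. For $p>2$, the functions $h_j\in A^p$ are bounded in $L^2(|u|^{p-2})$, and $H_z$ is weakly closed.

Now let $f\in A^p\cap L^2(|u|^{p-2})$. Then $\Lambda_j^{1/2}f\to\Lambda^{1/2}f$ strongly in $L^2$. For $p\le2$ this is dominated convergence. For $p>2$ it follows from Vitali's theorem, because for measurable $Y\subset\Omega$,
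$$\int_Y(|u|+|u_j|)^{p-2}|f|^2\le C\Big(\int_Y|f|^p\Big)^{2/p}.$$
We can therefore pass to the limit in (3.4). By density, $h$ satisfies (3.3), so $h=h_{z,v}$. This proves the claim.

Differentiating (3.2), we see that $F$ is twice differentiable everywhere, with
$$D^2F_z(v,v)=\operatorname{Re}(\partial_v^2u_z)(z)+\sup_{f\in H_z\setminus\{0\}}\frac{(\operatorname{Re}\partial_vf(z))^2}{Q_z(f,f)}.\tag{3.5}$$
Indeed, by (3.3) the supremum equals $Q_z(h_{z,v},h_{z,v})=\operatorname{Re}\partial_vh_{z,v}(z)$. This proves B(1).

### 3.2. Continuity of the derivative

We use two standard $L^2$ estimates; see [B]. Let $G$ be pseudoconvex, let $\varphi$ be plurisubharmonic (psh), let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form, and let $H\ge0$ be locally bounded. Then $\bar\partial v=\alpha$ has a solution with
$$\int_G|v|^2e^{-\varphi}\le C\int_GHe^{-\varphi},$$
where $C$ is absolute, in each of the following cases:

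* (Hörmander) $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\varphi$.
* (Donnelly–Fefferman) $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\psi$, where $\psi=-\log(-\rho)$ and $\rho<0$ is psh.

**Lemma 1.** Let $\Omega$ be bounded and hyperconvex, let $\gamma>0$, and let $u_j\to u\not\equiv0$ in $\mathcal O(\Omega)$. If $f\in\mathcal O(\Omega)$ and $f|u|^{-\gamma}\in L^2(\Omega)$, then there are $f_j\in\mathcal O(\Omega)$ with
$$f_j|u_j|^{-\gamma}\to f|u|^{-\gamma}\quad\text{in }L^2(\Omega).$$

*Proof.* We first construct such approximants on a pseudoconvex open set $G\Subset\Omega$. By strong openness [GZ], there is $\delta>0$ with $\int_G|f|^2|u|^{-2\gamma-2\delta}<\infty$. (For these weights this also follows from resolution of singularities.)

On the pseudoconvex set $G_j=G\setminus\{uu_j=0\}$, put
$$\tau_j=u_j/u,\qquad\varphi_j=2\gamma\log|u_j|+\delta\log(|u|^2+|u_j|^2).$$
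There $i\partial\bar\partial\varphi_j=\delta(1+|\tau_j|^2)^{-2}\,i\,d\tau_j\wedge d\bar\tau_j$. Choose $\chi\in C_c^\infty(\Delta(1,1/2))$ equal to $1$ near $1$. Hörmander's estimate gives $v_j$ with $\bar\partial v_j=f\,\bar\partial(\chi\circ\tau_j)$ and
$$\int_{G_j}|v_j|^2e^{-\varphi_j}\le C\int_{G_j\cap\{\tau_j\in\operatorname{supp}d\chi\}}|f|^2|u|^{-2\gamma-2\delta}.$$
The right side tends to $0$, since $\tau_j\to1$ almost everywhere. The functions $u,u_j$ are uniformly bounded on $G$, so $v_j|u_j|^{-\gamma}\to0$ in $L^2(G)$.

The function $g_j=\chi(\tau_j)f-v_j$ is holomorphic and square integrable on $G_j$, so it extends holomorphically to $G$. By dominated convergence, $g_j|u_j|^{-\gamma}\to f|u|^{-\gamma}$ in $L^2(G)$.

Now take a smooth negative psh exhaustion $\rho$ of $\Omega$ [KR], and let $\psi=-\log(-\rho)$. Then $i\partial\psi\wedge\bar\partial\psi\le i\partial\bar\partial\psi$. Apply the first step with $G=\{\psi<k+2\}$. Let $\theta$ be a smooth cut-off equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

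The Donnelly–Fefferman estimate, with weight $|u_j|^{-2\gamma}$ and $H=|g_j|^2\theta'(\psi-k)^2$, corrects $\theta(\psi-k)g_j$ to a function $f_{j,k}\in\mathcal O(\Omega)$ satisfying
$$\limsup_{j\to\infty}\big\|f_{j,k}|u_j|^{-\gamma}-f|u|^{-\gamma}\big\|_2^2\le C\int_{\{\psi\ge k\}}|f|^2|u|^{-2\gamma}.$$
Here $C$ is independent of $k$, so the right side tends to $0$ as $k\to\infty$. A diagonal choice finishes the proof. ∎

To prove B(2), let $z_j\to z$, and now put $u_j=u_{z_j}$, $\Lambda_j=DJ(u_j)$ and $h_j=h_{z_j,v}$. Test (3.3) at $z_j$ with $h_j$. As in §3.1, we obtain subsequences with $h_j\to h\in H_z$ locally uniformly and $\Lambda_j^{1/2}h_j\rightharpoonup\Lambda^{1/2}h$.

Given $f\in H_z$, take $f_j\in H_{z_j}$ from Lemma 1 with $\gamma=1-p/2$. Then $f_j\to f$ locally uniformly. The matrices $|u_j|^\gamma\Lambda_j^{1/2}$ are uniformly bounded and converge almost everywhere, so $\Lambda_j^{1/2}f_j\to\Lambda^{1/2}f$ in $L^2$. Passing to the limit in
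$$Q_{z_j}(h_j,f_j)=\operatorname{Re}\partial_vf_j(z_j)$$
gives $h=h_{z,v}$. Thus $z\mapsto u_z$ is $C^1$, and (3.2) gives B(2).

### 3.3. The case $p=1$

We combine the argument of [CX2] with (2.2). Fix $z_0\in\Omega$ and a compact set $L$, and take $L'$ from (2.2) for $u=m_{z_0}$. Choose domains with
$$L'\cup\{z_0\}\subset U\Subset V\Subset\{m_{z_0}\ne0\}.$$
For $z,z'$ near $z_0$, the function $\ell=\log(m_{z'}/m_z)$ is holomorphic and uniformly small on $V$, and $|\ell(z)|\le C|z-z'|$. Put $h=m_{z'}-m_z$ and $d=\sup_U|h|$.

Since $\langle J(b)-J(a),b-a\rangle=(|a|+|b|)(1-\cos\arg(b/a))$, formula (2.1) gives
$$c\int_V(\operatorname{Im}\ell)^2\le\operatorname{Re}\Big(\frac{h(z')}{K_1(z')}-\frac{h(z)}{K_1(z)}\Big)\le C|z-z'|\,d.$$
Interior estimates for the harmonic function $\operatorname{Im}\ell$ and the Cauchy–Riemann equations now give
$$d\le C\big(|\ell(z)|+\|\operatorname{Im}\ell\|_{L^2(V)}\big)\le C\big(|z-z'|+\sqrt{|z-z'|\,d}\,\big).$$
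Hence $\sup_L|h|\le d\le C|z-z'|$. This proves B(3). ∎

## 4. Proof of Theorem A for $p\ge1$

On a Hartogs domain, the second derivative of $K_p$ in the fibre direction is comparable to a weighted $L^2$ kernel whose weight contains $|\mu_x|^{p-2}$. We make this kernel jump by moving a zero of $\mu_x$ through a sequence of small perturbations of $\omega$.

### 4.1. The fibre direction

For $\Omega=\Omega(D,\omega)$ and $x\in D$, define
$$S(x)=\sup\Big\{|g(x)|^2:\ g\in\mathcal O(D),\ wg(\zeta)\in A^p(\Omega),\ \int_D|g|^2|\mu_x|^{p-2}\omega^2\le1\Big\}.$$
For $p\le2$, the condition $wg\in A^p$ follows from the integral bound by Hölder's inequality.

**Lemma 2.** Let $p\ge1$, let $x_j\to x_*$ in $D$, and suppose that $K_p$ is $C^2$ near $(x_*,0)$. Then
$$C_p^{-1}S(x_*)\le\liminf S(x_j)\le\limsup S(x_j)\le C_pS(x_*),$$
where $C_p$ depends only on $p$.

*Proof.* Fix $x$ near $x_*$, and let $K(t)=K_p(x,t)$ for real $t$. This function is even. It suffices to prove $K''(0)\asymp S(x)$, with constants depending only on $p$.

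Let $p>1$, and apply (3.5) at $(x,0)$ with $v=(0,1)$. The first term on the right vanishes, and the left side is $K(0)^{q-2}K''(0)/p$. Also
$$Q(f,f)\asymp K(0)^{2-q}\int_\Omega|\mu_x|^{p-2}|f|^2.$$
The projection
$$f\mapsto\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}f(\zeta,e^{i\theta}w)\,d\theta=w\,\partial_wf(\zeta,0)$$
preserves $A^p$ and $\partial_vf(x,0)$, and does not increase the last integral. So the supremum in (3.5) is comparable to $K(0)^{q-2}S(x)$, as required.

Let $p=1$, and write $K(t)=K_0+\beta t^2+o(t^2)$. The competitor $\mu_x$ shows that $\beta\ge0$. Put
$$I(g)=\int_\Omega\frac{|wg|^2}{|\mu_x|},\qquad\Sigma=\sup_{g\ne0}\frac{|g(x)|^2}{I(g)}=\frac2\pi S(x).$$
We show that $\Sigma/2\le\beta\le\Sigma$.

The mean of $|a+be^{i\theta}|$ is at most $|a|+|b|^2/(2|a|)$. If $g(x)=1$ and $I(g)<\infty$, the competitor $\mu_x+\epsilon wg$ therefore gives
$$K(t)\ge\frac{1+\epsilon t}{K_0^{-1}+\epsilon^2I(g)/2}.$$
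The choice $\epsilon=t/(K_0I(g))$ yields $\beta\ge1/(2I(g))$. Hence $\beta\ge\Sigma/2$.

For the other bound, let $t\downarrow0$ and write $m_{(x,t)}=a_t(\zeta)+wg_t(\zeta)+O(w^2)$. Since $m_{(x,t)}\to\mu_x$ locally uniformly,
$$1=a_t(x)+tg_t(x)+o(t^2).$$
Apply Carleman's inequality $\sum|c_k|^2/(k+1)\le\|\sum c_k\lambda^k\|_{H^1}^2$ [C] on the circles in each fibre. It gives
$$\frac1{K(t)}\ge\int_\Omega\Big(|a_t|^2+\tfrac12|wg_t|^2\Big)^{1/2}\ge\frac{|a_t(x)|}{K_0}+e_t,\qquad e_t:=\int_\Omega\frac{|wg_t|^2}{4(|a_t|+|wg_t|)}.$$
Thus
$$K_0e_t+\beta t^2/K_0\le t|g_t(x)|+o(t^2).$$
The functions $a_t,g_t$ are locally uniformly bounded, so $\sup_L|g_t|^2\le C_Le_t$ for compact $L\subset D$. It follows that $e_t=O(t^2)$, and that $g_t/t\to g$ locally uniformly along some sequence. By Fatou's lemma,
$$\frac{K_0I(g)}4+\frac\beta{K_0}\le|g(x)|\le\sqrt{\Sigma I(g)}\le\frac{K_0I(g)}4+\frac\Sigma{K_0}.$$
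Hence $\beta\le\Sigma$. ∎

### 4.2. A moving zero

Fix $p\ge1$ and $0<\sigma<p$. For a large parameter $M$, define $r,R$ by
$$\frac{2\pi R^\sigma}\sigma=M=\frac{2\pi r^{\sigma-p}}{p-\sigma}.$$
Put
$$\mathcal A=\{r<|\zeta|<R\},\qquad E=\{r<|\zeta|<2r\}\cup\{R/2<|\zeta|<R\},$$
$$B=\Delta(-1,1/4),\qquad a_j=-1+2^{-j}\quad(j\ge3).$$

Call a weight $\omega$ on $\mathcal A$ *admissible* if it is positive almost everywhere, invariant under conjugation, equal to $|\zeta|^{\sigma-2}$ off $B$, and satisfies $\int_B\omega\le10$.

Let $\mu_x$ be the minimizer in $X=\mathcal O(\mathcal A)\cap L^p(\omega)$. By the maximum principle, the norm controls functions on compact sets. So existence, uniqueness, continuity in $x$ and the weighted form of (2.1) hold with their usual proofs. For real $x$, uniqueness shows that $\mu_x$ has real Laurent coefficients.

Fix $T\ge2$ with $1-1/T>2^{-1/p}$, and let $L=\{1/(2T)\le|\zeta|\le2T\}$. **In the rest of §4, constants depend only on $p$ and $\sigma$.**

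**Lemma 3.** For large $M$ and every admissible $\omega$, the following hold.

(a) For $f\in\mathcal O(\mathcal A)$,
$$\sup_L|f|^p\le CM^{-1}\int_E|f|^p\omega.$$
For $x\in[1/T,T]$ we have $\|\mu_x\|^p\asymp M$ and $\sup_L|\mu_x|\le C$.

(b) Along a subsequence of the indices $j$, there are points $x_j\to x_*$ in $[1/T,T]$ such that, on $B$,
$$|\mu_{x_j}(\zeta)|\le C|\zeta-a_j|,\qquad|\mu_{x_*}(\zeta)|\asymp|\zeta+1|.$$

*Proof.* Let $f=\sum c_k\zeta^k$ and $\nu^p=M^{-1}\int_E|f|^p\omega$. Integrating (2.3) over the two components of $E$ gives
$$|c_k|\le C(2/R)^k\nu,\qquad|c_{-1-k}|\le C(2r)^k\nu\qquad(k\ge0).$$
Both $\|1\|^p$ and $\|1/\zeta\|^p$ equal $M+O(1)$. This proves (a). It also shows that, when $\|f\|^p=O(M)$,
$$f=c_0+c_{-1}/\zeta+o(1)\quad\text{uniformly on }L\text{ as }M\to\infty.\tag{4.1}$$

Integrating (2.3) over $\{2<|\zeta|<R\}$ and $\{r<|\zeta|<1/2\}$ gives
$$(M-O(1))(|c_0|^p+|c_{-1}|^p)\le\|f\|^p.$$
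For $f=\mu_T$ we thus have $|c_0|^p+|c_{-1}|^p\le1+o(1)$ and $c_0+c_{-1}/T=1+o(1)$. So $c_0\ge1-1/T-o(1)$, and $|c_{-1}|\le2^{-1/p}$ for large $M$. Hence $\mu_T(-1)>0$.

For $f=T\mu_{1/T}$, compare with the competitor $1/\zeta$. The same argument applies with $c_0$ and $c_{-1}$ interchanged, and gives $\mu_{1/T}(-1)<0$.

These signs persist at $a_j$ for large $j$. The intermediate value theorem gives $x_j\in[1/T,T]$ with $\mu_{x_j}(a_j)=0$. Pass to a subsequence with $x_j\to x_*$; then $\mu_{x_*}(-1)=0$. The upper bounds in (b) follow from (a) and Cauchy's estimates. Finally, by (4.1),
$$\mu_{x_*}(\zeta)=\frac{x_*}{x_*+1}\cdot\frac{\zeta+1}\zeta+o(1)\quad\text{on }L.$$
The error vanishes at $-1$, so it is $o(1)|\zeta+1|$ on $B$. This gives the lower bound. ∎

### 4.3. The case $p>2$

Take $\sigma=2$. The discs $B_j=\Delta(a_j,2^{-j-2})\subset B$ are disjoint. Put $\rho_j=2^{-j-2}\exp(-M2^{jp})$, and define
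$$\omega=\min\{1,|\zeta-a_j|/\rho_j\}^{2-4/p}\ \text{ on }B_j,\qquad\omega=1\ \text{ elsewhere}.$$
This weight is admissible. On $D=\mathcal A\setminus\{-1,a_3,a_4,\dots\}$, the function $-\log\omega$ is continuous and subharmonic, being locally a maximum of harmonic functions. Let $\Omega=\Omega(D,\omega)$.

**The function spaces.** Let $f\in\mathcal O(D)\cap L^p(\omega)$. Since $p\ge4-4/p$, (2.3) shows that $f$ extends across each $a_j$. By subharmonicity, the integral of $|f|^p$ over $\Delta(a_j,\rho_j)$ is at most its integral over $\{\rho_j<|\zeta-a_j|<2\rho_j\}$. So $f$ is in unweighted $L^p$, and it also extends across $-1$. Thus $\mathcal O(D)\cap L^p(\omega)=X$, and Lemma 3 applies.

On the other hand, $wg\in A^p(\Omega)$ means $\int_D|g|^p\omega^{1+p/2}<\infty$. Near $a_j$ this weight is a multiple of $|\zeta-a_j|^{p-4/p}$. Since $0<2-4/p<p$, it permits a simple pole at $a_j$, and by (2.3) no worse singularity.

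**Lower bound at $x_j$.** Take $g=1/(\zeta-a_j)$. By Lemma 3 and Hölder's inequality,
$$\int_D|g|^2|\mu_{x_j}|^{p-2}\omega^2\le C\int_B|\zeta-a_j|^{p-4}+\|\mu_{x_j}\|^{p-2}\Big(\int_{\mathbb C\setminus B}|g|^p\Big)^{2/p}\le CM^{1-2/p}.$$
Therefore
$$S(x_j)\ge cM^{2/p-1}.\tag{4.2}$$

**Upper bound at $x_*$.** Write $\mu=\mu_{x_*}$. Let $g$ be a competitor for $S(x_*)$, with residue $\gamma_j$ at $a_j$. On $\{\rho_j<|\zeta-a_j|<2^{-j-2}\}$ we have $\omega=1$ and $|\mu|\ge c2^{-j}$. Hence
$$|\gamma_j|^2\,2^{-j(p-2)}\log(2^{-j-2}/\rho_j)\le C,\qquad\text{so}\qquad|\gamma_j|\le C2^{-j}M^{-1/2}.$$

The function $g_0=g-\sum_i\gamma_i/(\zeta-a_i)$ is holomorphic on $\mathcal A\setminus\{-1\}$. On the ring
$$V_j=\{\tfrac54\,2^{-j}<|\zeta+1|<\tfrac32\,2^{-j}\}$$
we have $\omega=1$ and $|\zeta-a_i|\ge\frac14\max(2^{-i},2^{-j})$. So the sum is $O(j)$ on $V_j$. Since also $g\in L^p(\bigcup V_j)$, we get $\int_{V_j}|g_0|^2\to0$. By (2.3) with exponent $2$, the principal part of $g_0$ at $-1$ vanishes. Thus $g_0\in X$.

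The reproducing formula now gives
$$\|\mu\|^p|g_0(x_*)|\le\int|\mu|^{p-1}|g|\,\omega+\sum_j|\gamma_j|\int\frac{|\mu|^{p-1}\omega}{|\zeta-a_j|}.$$
By Cauchy–Schwarz, the first integral is at most $(\int_{\mathcal A}|\mu|^p)^{1/2}\le CM^{1/2}$. Each integral in the sum is at most $C+C\|\mu\|^{p-1}\le CM$, as one sees by treating $B$ and its complement separately. Hence $|g_0(x_*)|\le CM^{-1/2}$, and the same bound holds for $g(x_*)$. That is,
$$S(x_*)\le CM^{-1}.\tag{4.3}$$
For large $M$, (4.2), (4.3) and Lemma 2 show that $K_p$ is not $C^2$ in any neighbourhood of $(x_*,0)$.

**Making the domain hyperconvex.** As in the examples of [CZ, §6], we use nonpolar sets that are removable for $A^p$. Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set of ratio $\lambda$, where $2\lambda^{2-q}<1$. Set
$$P=\{-1\}\cup\bigcup_j(a_j+2^{-j-3}\mathcal C),\qquad D'=\mathcal A\setminus P\subset D.$$
The compact set $P$ is totally disconnected and uniformly perfect. So $D'$ is a domain that is regular for the Dirichlet problem, and it has a continuous negative subharmonic exhaustion $\varrho$. Then
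$$\max\{\varrho(\zeta),\ \log|w|^2-\log\omega(\zeta)\}$$
is a continuous negative psh exhaustion of $\Omega'=\Omega(D',\omega)$. Thus $\Omega'$ is hyperconvex.

Covering $\mathcal C$ by $2^k$ intervals of length $\lambda^k$ gives cut-offs $\phi_k$, equal to $1$ near $\mathcal C$ and with supports shrinking to $\mathcal C$, such that
$$\int_{\mathbb C}|\nabla\phi_k|^q\le C(2\lambda^{2-q})^k\to0.$$
Rescale these to any one copy of $\mathcal C$ in $P$. For $f\in A^p(\Omega')$, Hölder's inequality gives $f\,\bar\partial\phi_k(\zeta)\to0$ in $L^1$. The copies are locally finite in $D$, so $\bar\partial f=0$ on $\Omega$ in the sense of distributions.

Hence $A^p(\Omega')=A^p(\Omega)$ isometrically, and the two kernels agree on $\Omega'$. Since $(x_*,0)\in\Omega'$, this proves A(1). ∎

### 4.4. The case $1\le p<2$

Take $\sigma=p/2$, so that $r=1/R$. Put $\rho_j=2^{-4j/(2-p)}$ and $\Delta_j=\Delta(a_j,\rho_j)$. Let $\Theta=\rho_j^{-(p+2)/4}$ on $\Delta_j$, and $\Theta=1$ elsewhere. Then
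$$\int_{\Delta_j}\Theta^2=\pi4^{-j},\qquad\int_{\Delta_j}\Theta^2|\zeta-a_j|^{p-2}=\frac{2\pi}p4^j.\tag{4.4}$$
Define $\omega=\Theta/|\zeta+1|$ on $B$, and $\omega=|\zeta|^{\sigma-2}$ off $B$. This weight is admissible, and it is lower semicontinuous on $D=\mathcal A\setminus\{-1\}$. By (2.3) and $p\ge1$, we have $\mathcal O(D)\cap L^p(\omega)=X$.

**Making the domain bounded.** Choose integers $N\ge1+4/(2-p)$ and $l$ such that
$$\varepsilon:=2l+2-N(p+2)\in[0,1/2],\qquad(R+1)^\varepsilon\le2.$$
For rational $p$ we can take $\varepsilon=0$. For irrational $p$, use the density of the numbers $Np$ modulo $2$.

The weight $|\zeta+1|^{Np}\omega$ is bounded, so $\Omega=\Omega(D,|\zeta+1|^{Np}\omega)$ is a bounded domain. Multiplication by $(\zeta+1)^N$ maps its weighted space isometrically onto $X$. Its weighted minimizers are therefore $\big(\frac{x+1}{\zeta+1}\big)^N\mu_x$.

Multiplying competitors by $(\zeta+1)^l$, we find that for $x>0$ its function $S$ is
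$$S(x)=(x+1)^{N(2-p)-2l}\,\widetilde S(x),$$
where
$$\widetilde S(x)=\sup\Big\{|g(x)|^2:g\in\mathcal O(D),\ \int_D|g|^2W_x\le1\Big\},\qquad W_x=|\mu_x|^{p-2}\omega^2|\zeta+1|^{2-\varepsilon}.$$
The prefactor is positive and continuous, so Lemma 2 applies to $\widetilde S$ with the same constant. With constants independent of $M,N,\varepsilon$,
$$W_x=|\mu_x|^{p-2}\Theta^2|\zeta+1|^{-\varepsilon}\ \text{ on }B,\qquad W_x\asymp|\mu_x|^{p-2}\omega\,|\zeta|^{\sigma-2}|\zeta+1|^2\ \text{ off }B.$$

**Lower bound at $x_*$.** Write $\mu=\mu_{x_*}$, and take $g=\zeta\mu/(\zeta+1)$. On $B$, Lemma 3 gives $|g|^2W_{x_*}\le C\Theta^2|\zeta+1|^{-3/2}$, whose integral is at most $C$ by (4.4). Off $B$ we have $|g|^2W_{x_*}\le CR^\sigma|\mu|^p\omega$. Hence
$$\widetilde S(x_*)\ge cM^{-1}R^{-p/2}.\tag{4.5}$$

**Upper bound along $x_j$.** Suppose $\int|g_j|^2W_{x_j}\le1$. The weights are bounded below on compact subsets of $\mathcal A$, uniformly in $j$. So the $g_j$ extend across $-1$ and form a normal family on $\mathcal A$. Let $g$ be any subsequential limit.

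By Lemma 3(b) and (4.4), $\int_{\Delta_j}W_{x_j}\ge c4^j$. Thus $\inf_{\Delta_j}|g_j|\to0$, and $g(-1)=0$. By Fatou's lemma, $\int|g|^2W_{x_*}\le1$.

Put $f=g/(\zeta+1)\in\mathcal O(\mathcal A)$. On $E$ we have $|\zeta|^{\sigma-2}|\zeta+1|^4\ge cR^{2-\sigma}$, so
$$\int_E|f|^2|\mu|^{p-2}\omega\le CR^{\sigma-2}.$$
Lemma 3(a) and Hölder's inequality give
$$|f(x_*)|^p\le CM^{-1}(R^{\sigma-2})^{p/2}M^{1-p/2}.$$
Therefore
$$\limsup\widetilde S(x_j)\le CM^{-1}R^{p/2-2}.\tag{4.6}$$
The ratio of the bounds in (4.5) and (4.6) is a constant times $R^{2-p}$, which tends to infinity with $M$. For large $M$, Lemma 2 shows that $K_p$ is not $C^2$. This proves A(2). ∎

## 5. Complete Reinhardt domains

### 5.1. Proof of Theorem C(1)

Following [CZ], we compare $K_p$ with $K_2$ near the origin.

**Lemma 4.** Let $\Omega$ be a bounded complete Reinhardt domain, and let $p\ge1$. If $K_p$ is real-analytic, then $K_p\equiv K_2$.

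*Proof.* For $z$ near $0$ we have $K_2(\zeta,z)=K_2(\zeta/2,2z)$. Hence $k=K_2(\cdot,z)/K_2(z)$ satisfies $|k-1|<1/2$ on $\Omega$ when $z$ is small. By dilation, the formula $f(z)=K_2(z)\int f\bar k$ extends to $f\in A^1(\Omega)$. Applied to $fk^{1-2/p}$ with $f\in A^p(\Omega)$, it gives
$$|f(z)|\le K_2(z)\int|f||k|^{2-2/p}\le K_2(z)^{1/p}\|f\|_p.$$
Equality holds for $f=k^{2/p}$. So $K_p=K_2$ near $0$, and the identity theorem applies. ∎

Choose $z$ such that $K_2(\cdot,z)$ has a zero. Suppose that $K_{p_j}(z)=K_2(z)$ for some sequence $p_j\to\infty$, and let $f_j$ be the $p_j$-minimizer at $z$.

The psh functions $\phi_j=p_j\log|f_j|$ satisfy $\phi_j(z)=0$ and $\int e^{\phi_j}=1/K_2(z)$. They are therefore locally uniformly bounded above, and bounded in $L^1_{\rm loc}$. So their Lelong numbers are uniformly bounded on compact sets. At a zero of $f_j$, the Lelong number of $\phi_j$ is at least $p_j$.

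Thus, for each $t<1$ and large $j$, the function $f_j$ has no zero on the simply connected domain $t\Omega\Subset\Omega$. Take the branches $f_j^{p_j/2}$ with value $1$ at $z$. A diagonal subsequence converges to some $f\in\mathcal O(\Omega)$ with $f(z)=1$ and $\int|f|^2\le1/K_2(z)$. Hence $f=K_2(\cdot,z)/K_2(z)$. But $f$ is zero-free by Hurwitz's theorem, a contradiction. Lemma 4 now gives C(1). ∎

### 5.2. Proof of Theorem C(2)

Let $\Delta$ be the unit disc, and put
$$\omega=\max(|\zeta|,\eta)^{-2},\qquad M=\int_\Delta\omega=\pi+2\pi\log(1/\eta).$$
Then $\Omega_\eta=\Omega(\Delta,\eta^2\omega)$. So $K_p(x,0)=\kappa_p(x)/(\pi\eta^2)$, where $\kappa_p$ refers to the weight $\omega$.

Let $p\in[3/2,4]$ and $0<x<1/2$, and write $\mu=\mu_x$ and $a=\mu(0)$. Constants below are absolute unless marked otherwise. Since $\omega\ge1$, we have $|a|\le C\|\mu\|$, and $|\mu-a|\le C|\zeta|\,\|\mu\|$ for $|\zeta|\le1/2$. Using Hölder's inequality on $\{|\zeta|>1/2\}$, we get
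$$\int|\mu-a|^s\omega\le C\|\mu\|^s,\qquad1/2\le s\le p.\tag{5.1}$$
The competitor $\zeta/x$ gives $\|\mu\|\le C/x$.

The reproducing formula for the function $1$ gives $\int J(\mu)\omega=\|\mu\|^p$. By homogeneity and continuity,
$$|J(a+b)-J(a)|\le\tfrac12|a|^{p-1}+C|b|^{p-1}.$$
Take $b=\mu-a$ and integrate. By (5.1),
$$M|a|^{p-1}\le2\|\mu\|^p+C\|\mu\|^{p-1}\le C_x.$$
So for fixed $x$, both $a$ and $M|a|^{p-1/2}$ tend to $0$ as $\eta\to0$, uniformly in $p\in[3/2,4]$. By (5.1) and $\mu(x)=1$,
$$\int|\mu|^{p-1/2}\omega\le C\|\mu\|^{p-1/2}+o(1),\qquad1\le Cx\|\mu\|+o(1).$$
Choose first $x$ small, to make $\|\mu\|$ large, and then $\eta_0$ small. For $\eta<\eta_0$ and all $p\in[3/2,4]$ we obtain
$$\int|\mu|^{p-1/2}\omega<\int|\mu|^p\omega.$$
The function $s\mapsto\int|\mu|^s\omega$ is convex. Using $\mu$ as a competitor for the exponent $s$, we conclude that
$$\kappa_s(x)>\kappa_p(x)\qquad(p-1/2\le s<p,\quad3/2\le p\le4).$$
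Thus $\kappa_p(x)>\kappa_2(x)$ for $1\le p<2$, and $\kappa_p(x)<\kappa_2(x)$ for $2<p\le4$.

For $p>4$, choose an integer $k$ with $p/k\in(2,4]$. Taking $k$-th powers of competitors gives $\kappa_p(x)\le\kappa_{p/k}(x)<\kappa_2(x)$. Lemma 4 now gives C(2). ∎

### 5.3. Proof of Theorem A(3)

Keep $\omega$ and $M$ from §5.2, and fix $0<p<1$. Put
$$b=2\pi/p,\qquad x=t(b/M)^{1/p},\qquad1/2\le t\le2.$$
Let $f=\sum c_k\zeta^k$ be any extremal function at $x$, meaning that $\|f\|=1$ and $|f(x)|^p=\kappa_p(x)$. Set
$$\alpha=M|c_0|^p,\qquad\beta=b|c_1|^p.$$
All error terms below are uniform in $t$ and $f$ as $\eta\to0$.

By subharmonicity, the mean of $|f|^p$ on $|\zeta|=\rho$ is at least $|c_0|^p$. It is also at least $|c_1|^p\rho^p-|c_0|^p$, because $|f-c_0|^p\le|f|^p+|c_0|^p$ and $|(f-c_0)/\zeta|^p$ is subharmonic. Use the first bound for $\rho<1/M$ and the second for $\rho>1/M$, noting that $1/M>\eta$ for small $\eta$. This gives
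$$1\ge|c_0|^p(M-4\pi\log M)+b|c_1|^p(1-M^{-p}).$$
Hence $\alpha+\beta\le1+o(1)$.

Since $\omega\ge1$, Cauchy's estimates give
$$f(x)=c_0+c_1x+O(x^2),\qquad xf'(x)=c_1x+O(x^2).$$
Comparing with the competitors $1$ and $\zeta$, for which $\|1\|^p=M$ and $\|\zeta\|^p\le b$, we get
$$\max(1,t)\le M^{1/p}|f(x)|\le\alpha^{1/p}+t\beta^{1/p}+o(1).$$
Because $1/p>1$, every limit point of $(\alpha,\beta,t)$ has either $(\alpha,\beta)=(1,0)$ and $t\le1$, or $(\alpha,\beta)=(0,1)$ and $t\ge1$. The quantity
$$\tau(f)=\operatorname{Re}\frac{xf'(x)}{f(x)}$$
tends to $0$ in the first case and to $1$ in the second.

Fix $\eta$ small. Let $T_0$ be the set of $t\in[1/2,2]$ admitting an extremal function with $\tau\le1/3$. Let $T_1$ be the set admitting one with $\tau\ge2/3$. These sets cover $[1/2,2]$, with $1/2\in T_0$ and $2\in T_1$. Both are closed, by Montel's theorem, Fatou's lemma and the continuity of $\kappa_p$. Hence they intersect.

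At the corresponding point $x$ there are extremal functions $f_0,f_1$ with $\tau(f_0)\ne\tau(f_1)$. So $f_0/f_0(x)$ and $f_1/f_1(x)$ are distinct minimizers at $(x,0)$. Moreover $\log\kappa_p\ge p\log|f_i|$, with equality at $x$. If $\kappa_p$ were differentiable at $x$, the derivative of $\log\kappa_p$ along the real axis would equal $p\,\tau(f_i)/x$ for both $i=0$ and $i=1$. This is impossible, so $K_p$ is not differentiable at $(x,0)$. ∎
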